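\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Cofreeness and defining equations \\ of the reduced arc rings of Hibi varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the reduced arc ring of an affine cone, the dual of the component of degree $L$ is a module over the symmetric polynomials in $L$ variables.
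For flag varieties and their Veronese embeddings these modules are free, and the ring is called cofree.
Dumanski--Feigin--Makedonskyi--Makhlin (2022) began a systematic study of reduced arc rings of toric varieties.
We settle in the negative the question whether cofreeness and quadratic defining equations persist for all Hibi varieties.
For each $L\ge 3$ we construct an arithmetically Gorenstein Hibi variety whose reduced arc ring, in every Veronese embedding, is not cofree and has a minimal relation of degree $L$.
Almost all Hibi varieties behave in the same way.
In the opposite direction, we prove cofreeness and find explicit quadratic equations and a product formula for the character for a class of toric varieties that includes all unit flow polytopes and the Hibi varieties of strongly planar posets and of trees.
\end{abstract}

\subjclass[2020]{Primary 14E18; Secondary 14M25, 13F65, 05E40}
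\keywords{Arc spaces, Hibi rings, flow polytopes, generalized power sums, graph colorings}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Reduced arc rings of toric varieties}

Let $\A\subset\Z^d$ be a finite set on which some linear functional $\deg$ is identically $1$.
Let $I$ be the kernel of the map $\C[X_a:a\in\A]\to\C[x_1^{\pm1},\ldots,x_d^{\pm1}]$ given by $X_a\mapsto x^a$.
Thus $I$ defines the cone over a projective toric variety.
Introduce variables $X_{a,j}$ for $j\ge0$, and put $X_a(t)=\sum_j X_{a,j}t^j$.
The \emph{arc scheme} of the cone is cut out by the coefficients of the series $g(X_a(t))$, for $g\in I$.
It is usually not reduced.
We write $\I(\A)$ for the radical of its ideal, and call
\[
J(\A)\coloneqq\C[X_{a,j}]/\I(\A)
\]
the \emph{reduced arc ring}.
The variable $X_{a,j}$ has \emph{degree} $1$, \emph{multidegree} $a$, and \emph{weight} $j$.

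For $\mu\in\N\A$ with $\deg\mu=L$, let $W_\mu$ be the dual, graded by weight, of the component of $J(\A)$ of multidegree $\mu$.
We denote its Hilbert series by $H_\mu(q)$.
Since an arc on a cone can be multiplied by a power series, the derivations $X_a(t)\mapsto t^rX_a(t)$ act on $J(\A)$.
Their transposes make $W_\mu$ a finitely generated module over
\[
\Lambda\coloneqq\C[z_1,\ldots,z_L]^{\Sym_L},
\]
where the $r$th derivation corresponds to the $r$th power sum (see Section~\ref{sec:power sums}).
We say that $J(\A)$ is \emph{cofree in degree $L$} if $W_\mu$ is free whenever $\deg\mu=L$, and \emph{cofree} if this holds for all $L$.

\subsection{The work of Dumanski--Feigin--Makedonskyi--Makhlin}

These definitions make sense for any cone, and they come from representation theory.
For flag varieties in simply laced type, the dual components are global Weyl modules of the current algebra~\cite{Kato,FM}, and in type A the reduced structure is given by the quadratic semi-infinite Pl\"ucker relations~\cite{FM}.
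For Veronese embeddings of flag varieties, the dual components are global Demazure modules~\cite{DF}, which are free~\cite{DFF}.
Freeness reduces the computation of the character to that of a finite-dimensional module.

Dumanski--Feigin--Makedonskyi--Makhlin~\cite{DFMM} developed a general framework for reduced arc rings of toric varieties, based on the action of symmetric polynomials on the dual components.
They applied it to several classical families, among them Veronese curves and Veronese--Segre embeddings.

The toric varieties closest to flag varieties are the \emph{Hibi varieties}.
For a finite poset $\Pi$ and an integer $k\ge1$, put
\[
\A_k(\Pi)\coloneqq\big\{(1,a)\in\Z\times\Z^\Pi : a\colon\Pi\to\{0,\ldots,k\}\text{ is order-preserving}\big\}.
\]
The toric ring of $\A_1(\Pi)$ is the Hibi ring of $\Pi$, and that of $\A_k(\Pi)$ is its $k$th Veronese subring.
Hibi rings have a quadratic straightening law, and they are Gorenstein exactly when all maximal chains of $\Pi$ have the same length~\cite{Hibi}.
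Grassmannians degenerate to Hibi varieties~\cite{GL}.
The results above therefore lead to the following question, which to our knowledge has not been answered.

\begin{problem}\label{problem:main}
Is the reduced arc ring of every Hibi variety cofree, and is it defined by quadrics?
If not, does this become true in a sufficiently high Veronese embedding?
\end{problem}

\subsection{Main results of this paper}

Every part of Problem~\ref{problem:main} has a negative answer, and the degrees of the defining equations admit no uniform bound.

\begin{theorem}\label{thm:negative}
For each $L\ge3$ there is a poset $\Pi_L$ with $L(5L^2-5L+4)$ elements and Gorenstein Hibi ring, such that for every $k\ge1$:
\begin{enumerate}
\item the ideal $\I(\A_k(\Pi_L))$ has a minimal generator of degree $L$;
\item the ring $J(\A_k(\Pi_L))$ fails to be cofree in every degree $\ge L$.
\end{enumerate}
\end{theorem}

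By comparison, the high Veronese subrings of any standard graded algebra have quadratic Gr\"obner bases~\cite{ERT}.
For fixed $L$, conclusions (1) and (2) hold for almost all posets (Corollary~\ref{cor:almost all}).

For two large families of posets, however, the reduced arc ring can be described completely.
Write $(q)_n\coloneqq(1-q)\cdots(1-q^n)$.
Let $\widehat\Pi$ be obtained from $\Pi$ by adjoining a minimum $\hat0$ and a maximum $\hat1$.
The poset $\Pi$ is \emph{strongly planar} if the Hasse diagram of $\widehat\Pi$ has an upward drawing in the plane without crossings.
We regard a multidegree $\mu\in\N\A_1(\Pi)$ of degree $L$ as an order-preserving function on $\widehat\Pi$ with $\mu(\hat0)=0$ and $\mu(\hat1)=L$.

\begin{theorem}\label{thm:positive}
Suppose that $\Pi$ is strongly planar, or that its Hasse diagram is a tree.
Then $J(\A_1(\Pi))$ is cofree and is defined by the quadrics~\eqref{quadrics}.
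In the strongly planar case,
\begin{equation}\label{planar formula}
H_\mu(q)=\frac{\prod_{\Phi}(q)_{\mu(\max\Phi)-\mu(\min\Phi)}}{\prod_{u\lessdot v}(q)_{\mu(v)-\mu(u)}},
\end{equation}
where $\Phi$ ranges over the bounded faces of the drawing and $u\lessdot v$ over the cover relations of $\widehat\Pi$.
\end{theorem}

We do not classify the posets with cofree reduced arc ring; see Section~\ref{sec:open}.

\subsection{Method of proof}

Following the functional method of Feigin--Stoyanovsky~\cite{FS}, as in~\cite{DFMM}, we realize $W_\mu$ as a space of polynomials.
It is an algebra generated by generalized power sums; related algebras are studied in~\cite{BCES,ER,DF}.
Its rank over $\Lambda$ is the number of ways to write $\mu$ as an ordered sum of elements of $\A$.

For Theorem~\ref{thm:positive}, we map a complete intersection onto $W_\mu$.
Its rank is a product of multinomial coefficients, and the same product counts the decompositions of $\mu$.
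Hence the map is an isomorphism.
The complete intersection is modeled on the merge-and-split presentation of singular Bott--Samelson bimodules in type A (see~\cite{Williamson}).

For Theorem~\ref{thm:negative}, we choose $\mu$ so that its decompositions are the proper $L$-colorings of a bipartite graph with $m$ layers.
There are $2^{m-1}$ colorings that can each be recovered from the first layer together with any single color class.
If there were no new relation of degree $L$, their indicator functions would be polynomials of weight bounded independently of $m$.
There are too few such polynomials.
A convolution argument then handles all $k$ at once.
For $L=3$ the building block is the triangular prism, which is the standard example of a graph whose $3$-colorings are not all Kempe equivalent~\cite{FJP}.
Ohsugi--Tsuchiya~\cite{OT} related Kempe equivalence to quadratic generation of toric ideals.
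In our case the toric ideal is quadratic, and the obstruction appears only for arcs.

\subsection{Beyond Hibi varieties}

We deduce Theorem~\ref{thm:positive} from a statement about routes in acyclic networks (Theorem~\ref{thm:networks}).
In particular, it applies when $\A$ is the set of paths from the source to the sink of any acyclic directed graph, planar or not.
In that case $\mu$ is an integer flow, and
\[
H_\mu(q)=\frac{\prod_v(q)_{\mu_v}}{\prod_e(q)_{\mu_e}},
\]
where $e$ ranges over the edges and $\mu_v$ is the flow through the internal vertex $v$.

\section{Generalized power sums}\label{sec:power sums}

\subsection{The algebras \texorpdfstring{$W_\mu$ and $B_\mu$}{W and B}}

Fix $\A$, write $\I=\I(\A)$, and let $\mu\in\N\A$ have degree $L\ge1$.
Put
\[
S\coloneqq\C[z_1,\ldots,z_L],\qquad
\Delta\coloneqq\prod_{i<j}(z_i-z_j),\qquad
\delta_i\coloneqq\prod_{j\ne i}(z_i-z_j).
\]
The set of \emph{decompositions} of $\mu$ is
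\[
D_\mu\coloneqq\{\mathbf a=(a_1,\ldots,a_L)\in\A^L : a_1+\cdots+a_L=\mu\}.
\]
Let $F_\mu$ be the $S$-algebra of all functions $D_\mu\to S$, graded so that each $z_i$ has weight $1$.
The group $\Sym_L$ acts on $F_\mu$ by permuting the $a_i$ and the $z_i$ simultaneously.

Let $\theta$ belong to the graded dual of the multidegree $\mu$ part of $\C[X_{a,j}]$.
We identify $\theta$ with the function
\[
\mathbf a\longmapsto\theta\big(X_{a_1}(z_1)\cdots X_{a_L}(z_L)\big).
\]
This identifies the graded dual with $F_\mu^{\Sym_L}$, and $W_\mu$ with the annihilator of $\I$ inside it.
The transpose of the derivation $X_a(t)\mapsto t^rX_a(t)$ becomes multiplication by $\sum_iz_i^r$.

For $r\ge1$ and a linear functional $\xi$ on $\C^d$, define $p_{r,\xi}\in F_\mu^{\Sym_L}$ by
\[
p_{r,\xi}(\mathbf a)\coloneqq\sum_{i=1}^L\xi(a_i)\,z_i^r .
\]

\begin{lemma}\label{lemma:power sums}
The space $W_\mu$ is the unital subalgebra of $F_\mu$ generated by the $p_{r,\xi}$.
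\end{lemma}

\begin{proof}
By Kolchin's theorem~\cite[Ch.~IV]{Kolchin}, the arc scheme of an irreducible complex variety is irreducible.
The arcs in the open torus of the cone are therefore dense, and they lift to arcs in $(\C^\times)^d$.
Hence $\I$ is the kernel of the map
\[
X_a(t)\longmapsto x^a\exp\Big(\sum_{r\ge1}\sum_{s=1}^d y_{r,s}\,\xi_s(a)\,t^r\Big),
\]
where $\xi_1,\ldots,\xi_d$ are the coordinate functionals and the $y_{r,s}$ are indeterminates of weight $r$.
So $W_\mu$ is spanned by the functionals which apply this map and then extract the coefficient of a monomial in the $y_{r,s}$.
The image of $X_{a_1}(z_1)\cdots X_{a_L}(z_L)$ is $x^\mu\exp\big(\sum_{r,s}y_{r,s}\,p_{r,\xi_s}(\mathbf a)\big)$.
Its coefficients are nonzero multiples of the monomials in the $p_{r,\xi_s}$.
\end{proof}

Taking $\xi=\deg$ shows that $\Lambda\subseteq W_\mu$.
As a $\Lambda$-submodule of $F_\mu$, the space $W_\mu$ is finitely generated and torsion-free.
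It is convenient to order the roots by passing to the $S$-algebra
\[
B_\mu\coloneqq S\cdot W_\mu\subseteq F_\mu .
\]

\begin{lemma}\label{lemma:B}
\leavevmode
\begin{enumerate}
\item We have $B_\mu\cong S\otimes_\Lambda W_\mu$ and $B_\mu^{\Sym_L}=W_\mu$.
In particular, $W_\mu$ is free over $\Lambda$ if and only if $B_\mu$ is free over $S$.
\item For all $i$ and $\xi$, the function $\mathbf a\mapsto\delta_i\,\xi(a_i)$ belongs to $B_\mu$.
\item The rank of $W_\mu$ over $\Lambda$ is $\#D_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $S$ is free over $\Lambda$, so $S\otimes_\Lambda W_\mu$ is torsion-free over $\Lambda$.
By Galois descent, its map to $F_\mu$ is injective over the fraction field of $\Lambda$, and is therefore injective.
Averaging over $\Sym_L$ gives the second assertion.
The third follows by faithful flatness, because finitely generated graded flat modules are free.

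(2) For each $g\in S[T]$, the function $\sum_j\xi(a_j)g(z_j)$ is an $S$-linear combination of the $p_{r,\xi}$ and the constant $\xi(\mu)$.
Take $g=\prod_{j\ne i}(T-z_j)$.

(3) The functions $\xi(a_i)$ separate the points of $D_\mu$, so (2) gives $B_\mu[1/\Delta]=F_\mu[1/\Delta]$.
Now apply (1).
\end{proof}

\subsection{Minimal relations}

Let $L\ge2$.
We write $\one_{a_i=a}\in F_\mu$ for the indicator function of the set of decompositions with $i$th entry $a$.
Define
\[
B^{(i)}_\mu\coloneqq\bigoplus_{a\in\A}\one_{a_i=a}\,B_\mu,
\qquad
B'_\mu\coloneqq\bigcap_{i=1}^LB^{(i)}_\mu .
\]
Then $B'_\mu$ is an $\Sym_L$-stable $S$-module containing $B_\mu$.
Each $\one_{a_i=a}$ is a polynomial in the functions $\xi(a_i)$, so Lemma~\ref{lemma:B}(2) gives
\begin{equation}\label{localize}
B^{(i)}_\mu[1/\delta_i]=B_\mu[1/\delta_i].
\end{equation}
On the set $\{a_L=a\}\cong D_{\mu-a}$, the functions $p_{r,\xi}-\xi(a)z_L^r$ are the generators of $B_{\mu-a}$.
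Hence
\begin{equation}\label{restrict}
B^{(L)}_\mu=\bigoplus_{a:\ \mu-a\in\N\A}B_{\mu-a}[z_L].
\end{equation}

\begin{lemma}\label{lemma:relations}
The ideal $\I$ has no minimal generator of multidegree $\mu$ if and only if $(B'_\mu)^{\Sym_L}=W_\mu$.
When this holds, $\Delta B'_\mu\subseteq B_\mu$.
\end{lemma}

\begin{proof}
A functional $\theta\in F_\mu^{\Sym_L}$ kills $X_{a,j}\,\I_{\mu-a}$ for all $j$ exactly when its restriction to $\{a_L=a\}$ lies in $W_{\mu-a}[z_L]$.
This restriction is $\Sym_{L-1}$-invariant, so by Lemma~\ref{lemma:B}(1) it is equivalent to ask that it lie in $B_{\mu-a}[z_L]$.
By~\eqref{restrict} and symmetry, the annihilator of $\sum_{a,j}X_{a,j}\,\I_{\mu-a}$ is therefore $(B'_\mu)^{\Sym_L}$.
Since the annihilator of $\I_\mu$ is $W_\mu$, the first assertion follows.

For the second, expand $\prod_{i<j}(u_i-z_j)=\sum_\alpha h_\alpha(z)g_\alpha(u)$.
Upon substituting $u_i=z_{w(i)}$, the product vanishes unless $w(i)\le i$ for all $i$.
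So $\sum_\alpha h_\alpha\,w(g_\alpha)$ equals $\Delta$ for $w=1$ and $0$ for all other $w\in\Sym_L$.
For $f\in B'_\mu$ we obtain
\[
\Delta f=\sum_\alpha h_\alpha\sum_{w\in\Sym_L}w(g_\alpha f)\in S\cdot(B'_\mu)^{\Sym_L}=B_\mu .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:free}
\leavevmode
\begin{enumerate}
\item If $\deg\mu\ge3$ and $W_\mu$ is free, then $\I$ has no minimal generator of multidegree $\mu$.
\item If $J(\A)$ is cofree in degree $L\ge2$, then it is cofree in degree $L-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose an $S$-basis of $B_\mu$.
By~\eqref{localize}, the coordinates of an element of $B'_\mu$ in this basis lie in $\bigcap_iS[1/\delta_i]$.
For $L\ge3$ the $\delta_i$ have no common factor, so this intersection is $S$.
Thus $B'_\mu=B_\mu$, and Lemma~\ref{lemma:relations} applies.

(2) Let $\nu\in\N\A$ have degree $L-1$, and put $\mu=\nu+a$ for some $a\in\A$.
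By~\eqref{localize} and~\eqref{restrict}, the module $B_\nu[z_L,1/\delta_L]$ is a direct summand of the free $S[1/\delta_L]$-module $B_\mu[1/\delta_L]$.
Since $\delta_L$ is monic in $z_L$, the ring $S[1/\delta_L]$ is faithfully flat over $\C[z_1,\ldots,z_{L-1}]$.
So $B_\nu$ is flat, hence free.
\end{proof}

\section{Routes in networks}\label{sec:networks}

\subsection{The set \texorpdfstring{$\A(\mathcal N)$}{A(N)}}

We use the hypergraph model of dynamic programming due to Martin--Rardin--Campbell~\cite{MRC}.

\begin{dfn}\label{def:network}
Take a finite totally ordered set of \emph{nodes}, whose first element $v_0$ is the \emph{root}, and a finite set $E$ of \emph{edges}.
Each edge $e$ has a \emph{tail} $t(e)$ and a possibly empty set $h(e)$ of \emph{heads}, all later than $t(e)$.
For $\mu\in\N^E$, put $\mu_v\coloneqq\sum_{t(e)=v}\mu_e$.
We call $\mu$ a \emph{flow of size $L$} if
\[
\mu_{v_0}=L,\qquad\text{and}\qquad \mu_v=\sum_{e:\ v\in h(e)}\mu_e\quad\text{for all }v\ne v_0 .
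\]
A \emph{route} is a flow of size $1$.
These data form a \emph{network} $\mathcal N$ if $a_v\le1$ for every route $a$ and node $v$.
We let $\A(\mathcal N)\subseteq\{0,1\}^E$ be the set of routes.
\end{dfn}

\begin{example}\label{ex:networks}
\leavevmode
\begin{enumerate}
\item An acyclic directed graph with a unique source and a unique sink gives a network.
The nodes are the vertices other than the sink, and the edges entering the sink have no heads.
The routes are the paths from source to sink, that is, the lattice points of the unit flow polytope.

\item Let $\Pi$ be strongly planar.
Split the unbounded face of the drawing of $\widehat\Pi$ into a left and a right part, and orient the dual graph from left to right.
Send an order-preserving function $a$ to the flow with value $a(v)-a(u)$ on the edge dual to $u\lessdot v$.
This is an integral equivalence between the order polytope of $\Pi$ and the unit flow polytope of the dual graph~\cite{MMS}.
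It identifies $\A_1(\Pi)$ with a set of routes as in (1).
The nodes other than the root are the bounded faces $\Phi$, and the flow through $\Phi$ is $\mu(\max\Phi)-\mu(\min\Phi)$.

\item Let the Hasse diagram of $\Pi$ be a tree, and root it at an element $\rho$.
Take a root node $v_0$ and nodes $(u,i)$ for $u\ne\rho$ and $i\in\{0,1\}$, ordered by the depth of $u$.
Put $h(u,j)\coloneqq\{(u',j):u'\text{ is a child of }u\}$.
The node $v_0$ has two edges, with head sets $h(\rho,0)$ and $h(\rho,1)$.
The node $(u,i)$ has an edge with head set $h(u,j)$ for each value $j\in\{0,1\}$ of $u$ that is compatible with the value $i$ of its parent.
Routes correspond to order-preserving maps $a\colon\Pi\to\{0,1\}$.
The three possible values of $a$ on a cover relation are affinely independent, so this correspondence is affine in both directions.
\end{enumerate}
\end{example}

\begin{lemma}\label{lemma:count}
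Let $\mu$ be a flow of size $L$ in a network.
Then
\[
\#D_\mu=\frac{L!\,\prod_{v\ne v_0}\mu_v!}{\prod_{e}\mu_e!}.
\]
\end{lemma}

\begin{proof}
Place the labels $1,\ldots,L$ at the root and process the nodes in order.
At a node $v$, distribute the $\mu_v$ labels present among the edges with tail $v$, giving $\mu_e$ of them to $e$.
Each edge sends a copy of its labels to each of its heads.
The edges that receive a given label, counted with multiplicity, form a route.
By Definition~\ref{def:network}, no label reaches a node twice.
The outcomes of this process are exactly the elements of $D_\mu$, and there are $\mu_v!/\prod_{t(e)=v}\mu_e!$ choices at $v$.
\end{proof}

\subsection{Quadrics and characters}

Let $\mu$ be a flow of size $2$.
Let $K$ be the set of nodes that are the tail of two distinct edges with flow $1$, and choose one of these edges, $e_v$, for each $v\in K$.
By the proof of Lemma~\ref{lemma:count}, we have $D_\mu=\{(a^M,b^M):M\subseteq K\}$, where the route $a^M$ contains $e_v$ if and only if $v\in M$.
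Consider the coefficients of the series
\begin{equation}\label{quadrics}
\sum_{M\subseteq N}(-1)^{|M|}\,X_{a^M}(t)\,\frac{d^n}{dt^n}X_{b^M}(t),
\qquad N\subseteq K,\quad 0\le n<|N|.
\end{equation}
Alternating relations of this type also occur in~\cite{FM,DF,DFMM}.

\begin{theorem}\label{thm:networks}
For every network $\mathcal N$, the ring $J(\A(\mathcal N))$ is cofree.
Its ideal is generated by the quadrics~\eqref{quadrics}, as $\mu$ ranges over the flows of size $2$.
For every flow $\mu$, the algebra $W_\mu$ is a complete intersection and
\begin{equation}\label{product formula}
H_\mu(q)=\frac{\prod_{v\ne v_0}(q)_{\mu_v}}{\prod_e(q)_{\mu_e}}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\mu$ have size $L$.
For each edge $e$, let $f_e(T)$ be a monic polynomial of degree $\mu_e$ with indeterminate coefficients, where the coefficient of $T^{\mu_e-r}$ has weight $r$.
Put $f_v\coloneqq\prod_{t(e)=v}f_e$.
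Let $C_\mu$ be the quotient of the polynomial ring in these indeterminates by the coefficients of
\begin{equation}\label{merge split}
f_v-\prod_{e:\ v\in h(e)}f_e,\qquad v\ne v_0 .
\end{equation}
The node $v$ contributes relations of weights $1,\ldots,\mu_v$.
The coefficients of $f_{v_0}$ give a map $\Lambda\to C_\mu$.

Suppose that a point of $\operatorname{Spec}C_\mu$ satisfies $f_{v_0}=T^L$.
Going through the nodes in order, we see that every $f_v$, and hence every $f_e$, is a power of $T$.
Thus the $L+\sum_{v\ne v_0}\mu_v$ nonleading coefficients of $f_{v_0}$ and of~\eqref{merge split} vanish together only at the origin.
Their number equals the number $\sum_e\mu_e$ of variables, so they form a regular sequence.
It follows that $C_\mu$ is a complete intersection, is finite and free over $\Lambda$, and has Hilbert series equal to the right side of~\eqref{product formula}.
Its rank is obtained by multiplying this series by $(q)_L$ and setting $q=1$.
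By Lemma~\ref{lemma:count}, the result is $\#D_\mu$.

Send $f_e(T)$ to the function $\mathbf a\mapsto\prod_{i:\,e\in a_i}(T-z_i)$.
This respects~\eqref{merge split}, since both terms go to the product of the $T-z_i$ over the routes $a_i$ through $v$.
By Newton's identities and Lemma~\ref{lemma:power sums}, we obtain a surjection of graded $\Lambda$-algebras $C_\mu\to W_\mu$.
The source is free, and the target has the same rank by Lemma~\ref{lemma:B}(3).
So the surjection is an isomorphism.
This proves cofreeness and~\eqref{product formula}.

The ideal contains no linear forms, so by Proposition~\ref{prop:free}(1) it is generated in degree $2$.
Let $\mu$ have size $2$, and for $v\in K$ let $\varepsilon_v$ be the indicator function of $\{M:v\in M\}$.
For each edge $e$, we claim that the function $M\mapsto a^M_e$ is constant or is of the form $\varepsilon_v$ or $1-\varepsilon_v$.
This is clear if $\mu_e\in\{0,2\}$ or $t(e)\in K$.
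Otherwise $\mu_{t(e)}=1$, and the function agrees with that of the unique edge carrying flow into $t(e)$; so the claim follows by induction.
Since $p_{r,\xi}=\xi(\mu)z_2^r+\xi(a_1)(z_1^r-z_2^r)$, we conclude that
\[
B_\mu=\bigoplus_{N\subseteq K}S\cdot(z_1-z_2)^{|N|}\prod_{v\in N}\varepsilon_v .
\]
By M\"obius inversion, $f\in F_\mu$ lies in $B_\mu$ if and only if $\sum_{M\subseteq N}(-1)^{|M|}f(M)$ is divisible by $(z_1-z_2)^{|N|}$ for all $N\subseteq K$.
For symmetric $f$, this says precisely that $f$ annihilates the coefficients of~\eqref{quadrics}.
Hence those coefficients span $\I_\mu$.
\end{proof}

\section{The poset \texorpdfstring{$\Pi_L$}{Pi L}}\label{sec:poset}

Throughout this section, we fix $L\ge3$ and put
\[
m\coloneqq5\binom L2+2 .
\]
We index the entries of a decomposition, and the variables $z_i$, by $i\in\Z/L$.
We refer to these indices as \emph{colors}.

\subsection{Decompositions as colorings}

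\begin{dfn}
Form the graph with vertices $(j,l)$, for $1\le j\le m$ and $l\in\Z/L$, and with edges
\[
(j,l)\sim(j,l')\quad\text{for }l'\ne l,
\qquad\qquad
(j+1,l)\sim(j,l')\quad\text{for }l'\notin\{l,\,l+1\}.
\]
The poset $\Pi_L$ has elements $(j,l,-)$ and $(j,l,+)$.
Its only strict relations are
\[
(j,l,-)<(j',l',+)\quad\text{whenever }(j,l)\sim(j',l').
\]
The elements with first coordinate $j$ form the $j$th \emph{layer}.
\end{dfn}

The poset has $2Lm=L(5L^2-5L+4)$ elements.
Every maximal chain has two elements, so the Hibi ring is Gorenstein.
For $L=3$, the Hasse diagram is the Cartesian product of a hexagon and a path with $17$ vertices.

Let $\mu(k)$ be the multidegree of degree $L$ that takes the value $k$ on the minimal elements and $k(L-1)$ on the maximal elements.
Given a decomposition $\mathbf a$ of $\mu(k)$ into elements of $\A_k(\Pi_L)$, put
\[
c_i(u)\coloneqq\begin{cases}a_i(u)&\text{if $u$ is minimal},\\ k-a_i(u)&\text{if $u$ is maximal}.\end{cases}
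\]
This identifies $D_{\mu(k)}$ with the set $\mathcal C_k$ of arrays of nonnegative integers $c=(c_i(u))$ satisfying
\begin{equation}\label{colorings}
\sum_ic_i(u)=k\quad\text{for all }u,
\qquad
c_i(u)+c_i(v)\le k\quad\text{for all $i$ and all $u<v$}.
\end{equation}
Thus $\mathcal C_1$ is the set of proper $L$-colorings of the Hasse diagram, and a sum of $k$ elements of $\mathcal C_1$ lies in $\mathcal C_k$.
Each $c_i(u)$ has the form $\xi(a_i)$, with $\xi$ depending only on $u$ and $k$.
These functionals, together with $\deg$, span the dual space.
So $B_{\mu(k)}$ is generated over $S$ by the functions
\begin{equation}\label{P}
P_{r,u}(c)\coloneqq\sum_ic_i(u)\,z_i^r,\qquad r\ge1,\quad u\in\Pi_L .
\end{equation}

\subsection{Rigid colorings}

Let $\Sigma$ be the set of integer sequences $\sigma=(s_1,\ldots,s_m)$ with $s_1=0$ and $s_{j+1}-s_j\in\{0,1\}$.
For $\sigma\in\Sigma$, let $c^\sigma$ give both $(j,l,-)$ and $(j,l,+)$ the color $l+s_j$.
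Within a layer, distinct values of $l$ receive distinct colors.
The vertices $(j+1,l)$ and $(j,l')$ receive the same color only if $l'=l+s_{j+1}-s_j$, in which case they are not adjacent.
So the $c^\sigma$ are $2^{m-1}$ distinct elements of $\mathcal C_1$.

\begin{lemma}\label{lemma:rigid}
Let $\sigma\in\Sigma$ and $c\in\mathcal C_k$.
Suppose that $c$ agrees with $kc^\sigma$ on the first layer, and that $c_i=kc^\sigma_i$ for some color $i$.
Then $c=kc^\sigma$.
\end{lemma}

\begin{proof}
Assume that $c$ and $kc^\sigma$ agree on layer $j<m$, and let $\epsilon$ denote a sign.
For $l'\notin\{l,l+1\}$, the element $(j+1,l,\epsilon)$ is comparable to $(j,l',-\epsilon)$, which has entry $k$ in color $l'+s_j$.
By~\eqref{colorings}, the element $(j+1,l,\epsilon)$ can use only the colors $l+s_j$ and $l+1+s_j$.
Denote its entries in these colors by $k-t_{l,\epsilon}$ and $t_{l,\epsilon}$, respectively.

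Apply~\eqref{colorings} to the comparable elements $(j+1,l,\epsilon)$ and $(j+1,l+1,-\epsilon)$ in the color $l+1+s_j$.
This gives
\[
t_{l,\epsilon}\le t_{l+1,-\epsilon}.
\]
After $2L$ such steps we return to $(l,\epsilon)$, so all of these inequalities are equalities.
For $l=i-1-s_j$ and either sign, the hypothesis on color $i$ gives
\[
t_{l,\epsilon}=kc^\sigma_i(j+1,l,\epsilon)=k(s_{j+1}-s_j).
\]
Hence every $t_{l,\epsilon}$ has this value, and $c$ agrees with $kc^\sigma$ on layer $j+1$.
\end{proof}

Let $\one_\sigma$ denote the indicator function of the point $kc^\sigma\in\mathcal C_k$.

\begin{lemma}\label{lemma:upper}
For every $\sigma\in\Sigma$, we have $\Delta^{4k}\one_\sigma\in B'_{\mu(k)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:B}(2), the algebra $B_{\mu(k)}$ contains the function
\[
g(c)\coloneqq\prod_{l\in\Z/L}\ \prod_{\epsilon=\pm}\ \prod_{n=0}^{k-1}\delta_l\cdot\big(c_l(1,l,\epsilon)-n\big).
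\]
It vanishes unless $c_l(1,l,\epsilon)=k$ for all $l$ and $\epsilon$, that is, unless $c$ agrees with $kc^\sigma$ on the first layer.
In that case its value is $(k!)^{2L}\prod_l\delta_l^{2k}=(k!)^{2L}\Delta^{4k}$.
By Lemma~\ref{lemma:rigid}, for each color $i$ we have
\[
(k!)^{2L}\Delta^{4k}\one_\sigma=\one_{c_i=kc^\sigma_i}\cdot g\in B^{(i)}_{\mu(k)} .\qedhere
\]
\end{proof}

\subsection{A lower bound on weight}

Put $\zeta\coloneqq\exp(2\pi\sqrt{-1}/L)$.
Let $\overline P_{r,u}(c)\coloneqq\sum_ic_i(u)\zeta^{ir}$ be the specialization of~\eqref{P} at $z_i=\zeta^i$.
It is a linear function of the array $c$.
Let $\mathcal P_n$ be the span of the monomials $\overline P_{r_1,u_1}\overline P_{r_2,u_2}\cdots$ with $r_1+r_2+\cdots\le n$.

\begin{lemma}\label{lemma:lower}
There exists $\sigma\in\Sigma$ with the following property.
For all $k\ge1$ and $n<k(m-1)$, no element of $\mathcal P_n$ restricts to $\one_\sigma$ on $\mathcal C_k$.
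\end{lemma}

\begin{proof}
Regard $y_j\coloneqq\zeta^{s_j}$ as a function on $\Sigma$.
For $u=(j,l,\pm)$, we have $\overline P_{r,u}(c^\sigma)=\zeta^{lr}y_j^r$.
So for $f\in\mathcal P_{m-2}$, the function $\sigma\mapsto f(c^\sigma)$ is a polynomial of degree at most $m-2$ in the $y_j$.
On $\Sigma$ we have
\[
y_1=1,\qquad y_{j+1}^2=(1+\zeta)y_jy_{j+1}-\zeta y_j^2 .
\]
Applying these relations to $y_m,y_{m-1},\ldots,y_1$ in turn, we can rewrite any polynomial as a combination of squarefree monomials in $y_2,\ldots,y_m$, without raising its degree.
Only $2^{m-1}-1$ of these monomials have degree at most $m-2$, whereas $\#\Sigma=2^{m-1}$.
So there is a nonzero function $\lambda\colon\Sigma\to\C$ such that
\begin{equation}\label{lambda}
\sum_{\tau\in\Sigma}\lambda(\tau)f(c^\tau)=0\qquad\text{for all }f\in\mathcal P_{m-2}.
\end{equation}
Choose $\sigma$ with $\lambda(\sigma)\ne0$.
For a function $f$ on $\mathcal C_k$, define
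\[
\lambda_k(f)\coloneqq\sum_{\tau_1,\ldots,\tau_k\in\Sigma}\lambda(\tau_1)\cdots\lambda(\tau_k)\,f(c^{\tau_1}+\cdots+c^{\tau_k}).
\]

Let $f\in\mathcal P_n$ with $n<k(m-1)$.
Because the $\overline P_{r,u}$ are linear, $f(c^{\tau_1}+\cdots+c^{\tau_k})$ expands as a sum of products $f_1(c^{\tau_1})\cdots f_k(c^{\tau_k})$, where $f_s\in\mathcal P_{n_s}$ and $n_1+\cdots+n_k\le n$.
In each product some $n_s$ is at most $m-2$, so~\eqref{lambda} gives $\lambda_k(f)=0$.

On the other hand, the arrays $c^\tau$ have entries in $\{0,1\}$.
Thus $c^{\tau_1}+\cdots+c^{\tau_k}=kc^\sigma$ only when every $\tau_s$ equals $\sigma$, and so $\lambda_k(\one_\sigma)=\lambda(\sigma)^k\ne0$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Fix $k\ge1$, and let $\sigma$ be as in Lemma~\ref{lemma:lower}.
Suppose that $\I(\A_k(\Pi_L))$ has no minimal generator of multidegree $\mu(k)$.
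By Lemmas~\ref{lemma:relations} and~\ref{lemma:upper},
\[
\Delta^{4k+1}\one_\sigma\in B_{\mu(k)} .
\]
This element is homogeneous of weight
\[
n\coloneqq(4k+1)\binom L2\le5k\binom L2=k(m-2)<k(m-1).
\]
It is therefore an $S$-linear combination of monomials of weight at most $n$ in the generators~\eqref{P}.
Now specialize $z_i=\zeta^i$, so that $\Delta$ becomes a nonzero number.
We find that $\one_\sigma$ is the restriction of an element of $\mathcal P_n$, contrary to Lemma~\ref{lemma:lower}.
This proves (1).

By Proposition~\ref{prop:free}(1), the module $W_{\mu(k)}$ is not free.
By Proposition~\ref{prop:free}(2), cofreeness also fails in all higher degrees.
This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
The reduced arc ring depends only on the linear relations among the elements of $\A$.
So the result follows from Theorem~\ref{thm:networks} and parts (2) and (3) of Example~\ref{ex:networks}.
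In the strongly planar case,~\eqref{product formula} becomes~\eqref{planar formula}.
\end{proof}

\begin{cor}\label{cor:almost all}
Fix $L\ge3$.
Conclusions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:negative} hold, for every $k$, for any poset that contains $\Pi_L$ as a convex induced subposet.
The proportion of partial orders on $\{1,\ldots,n\}$ with this property tends to $1$ as $n\to\infty$.
\end{cor}

\begin{proof}
Let $\Pi_L\subseteq\Pi$ be convex.
Let $U$ be the set of elements of $\Pi\setminus\Pi_L$ lying below some element of $\Pi_L$.
By convexity, both $U$ and $U\cup\Pi_L$ are order ideals.
Hence any order-preserving map $\Pi_L\to\{0,\ldots,k\}$ extends to $\Pi$, by $0$ on $U$ and by $k$ outside $U\cup\Pi_L$.
Extend $\mu(k)$ in the same way, by $0$ and $kL$.
Every entry of a decomposition of the extended multidegree is such an extension.
So $D_\mu$, $W_\mu$, and $B'_\mu$ are unchanged, and the first assertion follows from Lemma~\ref{lemma:relations} and Proposition~\ref{prop:free}.

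For the second assertion we use the Kleitman--Rothschild theorem~\cite{KR}, through the extension property established by Compton~\cite{Compton}.
For any fixed poset with no chain of three elements, the probability that the two lowest levels of a uniformly random partial order on $\{1,\ldots,n\}$ contain an induced copy of it tends to $1$.
Every subset of the two lowest levels is convex.
\end{proof}

\section{Open problems and observations}\label{sec:open}

The argument for Corollary~\ref{cor:almost all} applies to any face of the convex hull of $\A$.
In particular, the class of posets with cofree reduced arc ring is closed under passing to the posets that describe the faces of the order polytope.
This class contains the strongly planar posets and the trees, and it excludes $\Pi_3$, which has $102$ elements.
We have made no attempt to minimize that number.

\begin{problem}
Characterize the posets $\Pi$ for which $J(\A_1(\Pi))$ is cofree.
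Are there only finitely many minimal obstructions?
\end{problem}

Theorem~\ref{thm:negative} covers all Veronese embeddings, whereas Theorem~\ref{thm:networks} covers only the first.
The complete intersection in its proof has no evident analogue for $k\ge2$.

\begin{problem}
Is $J(\A_k(\Pi))$ cofree for all strongly planar $\Pi$ and all $k$?
\end{problem}

Finally, the identification~\eqref{colorings} is available for any bipartite graph, viewed as a poset.
By Lemma~\ref{lemma:B}(3), the corresponding value of $(q)_LH_\mu(q)$ at $q=1$ is the number of proper $L$-colorings of the graph.
Any character formula valid for all Hibi varieties must therefore encode the chromatic polynomials of all bipartite graphs.

\end{document}
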